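\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb,amsfonts,times}

\begin{document}

\title{Local unitary equivalence rule for continuous-variable graph states
with any number of modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two continuous-variable (CV) graph states related by local unitaries are
shown to be related by local Gaussian unitaries, for any number of modes and
any real weights. The CV counterpart of the LU-LC conjecture is therefore
true, although the conjecture fails for qubits. For infinitely squeezed states
the proof covers all local unitaries that preserve the Schwartz space. For
normalizable Gaussian states, pure or mixed, it covers all local unitaries.
Local unitary equivalence of ideal graph states is thus generated by two graph
rules and is decidable in polynomial time. The unweighted local complement
rule, known to hold for four modes, is proved for every orbit containing a
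tree and is shown to fail in general from five modes on.
\end{abstract}

\maketitle

Multipartite states that differ by a local unitary (LU) operation are the same
entanglement resource. Graph states \cite{hein} are a natural family in which
to study this equivalence, since they have a combinatorial description and
underlie one-way computation \cite{rb} and stabilizer codes \cite{sw}. For
qubits, local Clifford (LC) operations act on the graph by local
complementations \cite{vdn}. The LU-LC conjecture asserted that general local
unitaries relate no further pairs of graph states. It is false \cite{ji}, and
the smallest counterexample has 27 qubits \cite{claudet}. A polynomial-time
test for LU equivalence of qubit graph states appeared only recently
\cite{yzhang}.

Graph states also exist for continuous variables (CV), where each vertex is a
bosonic mode and each edge carries a real weight \cite{zb,men}. The ideal
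states are infinitely squeezed, and their physical approximations are Gaussian
states \cite{mfl}. Local Gaussian (LG) operations take the place of LC
operations. They form a finite-dimensional subgroup of an infinite-dimensional
group of local unitaries, which also contains the cubic phase and Kerr gates.

Zhang \cite{z1} found LG operations implementing local complementation on
four-mode unweighted graphs. He asked whether this is possible for every
graph, and which graph rules describe LU equivalence of arbitrary CV graph
states. The subsequent progress concerns LG operations. Graph rules for
weighted graphs were given in Ref.~\cite{z2}, where the LU problem was posed
again, and a matrix criterion was given in Ref.~\cite{zhz}. Aigner and D\"ur
\cite{ad} proved that these rules generate all LG equivalences, following the
finite-field work of Bahramgiri and Beigi \cite{bb}. For normalizable Gaussian
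states, Giedke and Kraus \cite{gk} solved the LG problem and showed that LU
and LG equivalence agree for pure bipartite and pure three-mode states. In
this paper the two equivalences are proved to agree for any number of modes,
one per party, both for ideal graph states (Theorem 1) and for all Gaussian
states (Theorem 2). This answers the second question of Ref.~\cite{z1}.
Theorem 3 extends the four-mode result to every orbit containing a tree and
answers the first question in the negative.

The one-mode operations are introduced first. A quadrature is a real linear
combination of $\hat x$ and $\hat p$, with $[\hat x,\hat p]=i$. Apart from
displacements, a Gaussian unitary acts on the quadratures by a real
$2\times2$ matrix of determinant one. Examples are the phase rotations, the
gates
\begin{equation}
P(\eta)=e^{i\eta\hat x^2/2},\qquad P_X(\eta)=e^{i\eta\hat p^2/2},
\end{equation}
and the dilations $[S(\kappa)f](x)=|\kappa|^{1/2}f(\kappa x)$ with real
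$\kappa\neq0$.

Infinitely squeezed states are tempered distributions, on which an arbitrary
unitary of $L^2(\mathbb R)$ has no defined action. Let $\mathcal S$ be the
Schwartz space, which consists of the one-mode vectors whose photon-number
moments are all finite. Call an operator $T$ \emph{regular} if $T$ and
$T^\dagger$ map $\mathcal S$ into itself. By the closed graph theorem a
regular operator is continuous on $\mathcal S$. It therefore acts on any one
mode of an $n$-mode tempered distribution through
$\langle f,T\psi\rangle=\langle T^\dagger f,\psi\rangle$, and operators on
different modes commute. The regular unitaries include the Gaussian gates, the
polynomial phase gates, all gates diagonal in the Fock basis, and their
products.

One property of $\mathcal S$ will be used twice: if $f(s)=0$, then
$f=(\hat x-s)f_1$ with $f_1\in\mathcal S$. For a regular $T$ commuting with
$\hat x$, it shows that $f(s)=0$ implies $(Tf)(s)=0$. Hence $T$ is
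multiplication by a function, which is smooth, as one sees by taking $f$
Gaussian. If $T$ also commutes with $\hat p$, it is a scalar.

A weighted graph on $n$ labelled vertices is a real symmetric matrix $A$ with
zero diagonal. It is unweighted if all entries are 0 or 1. Its ideal graph
state is
\begin{equation}
\psi_A(x)=\exp(ix^TAx/2).
\end{equation}
Up to a factor, this is the only distribution annihilated by all the operators
$g_j=\hat p_j-\sum_kA_{jk}\hat x_k$. Their real linear combinations are the
\emph{nullifiers}, and they commute with one another. The component of a
nullifier $h$ on mode $j$ is written $h^{(j)}$. Two ideal states are LU
equivalent if
\begin{equation}
(U_1\otimes\cdots\otimes U_n)\psi_A\propto\psi_B \label{LU}
\end{equation}
with regular unitaries $U_j$, and LG equivalent if the $U_j$ can be taken
Gaussian. Any nonzero factor is allowed in Eq.~(\ref{LU}). Displacements can
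be omitted from an LG equivalence, because its linear part already maps
nullifiers to nullifiers.

For a set $K$ of vertices with complement $\bar K$, let $r_A(K)$ be the rank
of the submatrix $A[K,\bar K]$. A general nullifier is
$\xi\cdot\hat p-(A\xi)\cdot\hat x$ with $\xi\in\mathbb R^n$. So the nullifiers
supported in $K$ form a space of dimension $|K|-r_A(K)$, and $r_A$ is an LG
invariant. The restrictions to $K$ of all nullifiers form a space of dimension
$|K|+r_A(K)$. Call $K$ \emph{independent} if it supports no nonzero nullifier.
Then $r_A(K)=|K|$, so \emph{the components of a nullifier on an independent
set can be prescribed freely}. A \emph{minimal support} is a set that is not
independent, while all its proper subsets are.

Every vertex $j$ lies in a minimal support. This is the real form of a theorem
of Claudet and Perdrix \cite{cp}. To prove it, take an independent set $K$ of
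maximum size and choose $K'\subset\bar K$ with $A[K,K']$ invertible. Then $K'$
is also independent of maximum size, and one of the two sets omits $j$. After
$j$ is added, that set contains a minimal support, which must contain $j$.

The two graph rules are those of Ref.~\cite{z2}. The \emph{scaling}
$S_j(\kappa)$ multiplies all weights at $j$ by $\kappa$. The \emph{weighted
local complementation}
\begin{equation}
\tau_j(\delta):\ A_{kl}\rightarrow A_{kl}+\delta A_{jk}A_{jl}
\quad(k\neq l) \label{rule}
\end{equation}
is implemented by $P_{Xj}(\delta)\prod_kP_k(-\delta A_{jk}^2)$. Indeed, this
gate moves phase-space points by $x_j\rightarrow x_j-\delta p_j$ and
$p_k\rightarrow p_k-\delta A_{jk}^2x_k$, which carries the plane $p=Ax$ to the
plane of the new graph. The main result can now be stated.

\emph{Theorem 1. For weighted graphs $A$ and $B$ on $n$ vertices the following
are equivalent: (i) $\psi_A$ and $\psi_B$ are LU equivalent; (ii) they are LG
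equivalent; (iii) $B$ is obtained from $A$ by at most $2n$ weighted local
complementations followed by scalings. These conditions can be decided with
$O(n^4)$ arithmetic operations and comparisons.}

The new part is that (i) implies (ii). It extends to all CV stabilizer states,
since each is LG equivalent to a graph state \cite{zhz}. The given $U_j$ need
not themselves be Gaussian. For example, if $j$ is a leaf joined to $k$ with
weight one, then $\exp[i(\hat p_j^3-\hat x_k^3)]$ fixes $\psi_A$. The proof
borrows from the qubit theory the use of minimal supports \cite{ms} and the
plan of reducing to diagonal gates \cite{gv}. The qubit arguments rest on
reduced density operators, which do not exist for $\psi_A$. They are replaced
by the following statement.

\emph{Lemma. Let $A$ be connected with $n\geq3$. Suppose that
$T=\sum_{j\in K}T_j$ annihilates $\psi_A$, where $T_j$ is a regular operator
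on mode $j$. (a) If $K$ is independent, every $T_j$ is a scalar. (b) If $K$ is
a minimal support with $|K|\geq3$, every $T_j$ is a linear combination of
$\hat x_j$, $\hat p_j$ and $1$. (c) If $K$ is a minimal support with $|K|=2$,
and $h\neq0$ is a nullifier supported in $K$, every $T_j$ commutes with
$h^{(j)}$.}

To prove the lemma, note first that a regular operator $R$ on a single mode
$j$ with $R\psi_A=0$ is zero. The state depends on $x_j$ through $e^{isx_j}$,
where $s=\sum_kA_{jk}x_k$ takes every real value. Pairing $R\psi_A$ with
product test functions therefore shows that the Fourier transform of
$R^\dagger f$ vanishes for all $f\in\mathcal S$. Note also that the operators
annihilating $\psi_A$ are closed under commutators. Now fix $j\in K$ and
quadratures $\hat y,\hat z$ of mode $j$.

In case (a), choose a nullifier $h$ equal to $\hat y$ on $j$ and to zero on
the rest of $K$. Then $[h,T]=[\hat y,T_j]$ annihilates $\psi_A$, so it is
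zero. Since $\hat y$ is arbitrary, $T_j$ is a scalar.

In case (b), take two further vertices $k,l\in K$. The sets
$K\setminus\{k\}$ and $K\setminus\{l\}$ are independent. So there is a
nullifier $h_1$ equal to $\hat y$ on $j$ and to zero on $K\setminus\{j,k\}$,
and a nullifier $h_2$ equal to $\hat z$ on $j$ and to zero on
$K\setminus\{j,l\}$. Then
\begin{equation}
[h_2,[h_1,T]]=[\hat z,[\hat y,T_j]]
\end{equation}
annihilates $\psi_A$ and is zero. Hence $[\hat x_j,T_j]=i\beta$ and
$[\hat p_j,T_j]=-i\alpha$ are scalars. The operator
$T_j-\alpha\hat x_j-\beta\hat p_j$ commutes with $\hat x_j$ and $\hat p_j$, so
it is a scalar too.

In case (c), write $K=\{j,k\}$. Connectedness gives $r_A(K)=1$, so the
restrictions of nullifiers to $K$ form a three-dimensional space. Some
nullifier $h_1$ thus has $h_1^{(k)}=0$ and $h_1^{(j)}\neq0$. It commutes with
$h$, so $h_1^{(j)}\propto h^{(j)}$. As before,
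$[h_1,T]=[h_1^{(j)},T_j]$ must be zero. This proves the lemma.

Now assume Eq.~(\ref{LU}). The state $\psi_A$ factorizes between $K$ and
$\bar K$ exactly when $A[K,\bar K]=0$, and local operators preserve
factorization. So $A$ and $B$ have the same connected components, and
Eq.~(\ref{LU}) holds for each component. A component with one or two vertices
needs at most a scaling. It remains to treat connected graphs with $n\geq3$,
which is done in three steps.

The first step finds on each mode nonzero quadratures $\hat y_j,\hat z_j$ with
\begin{equation}
[\hat y_j,U_j^\dagger\hat z_jU_j]=0. \label{comm}
\end{equation}
Let $h'\neq0$ be a nullifier of $B$ supported in $K$. The operators
$T_j=U_j^\dagger h'^{(j)}U_j$ satisfy the hypothesis of the lemma and are not
all scalars. By (a), $K$ is not independent for $A$. The roles of the graphs
can be exchanged, so they have the same minimal supports. Given $j$, take for
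$K$ a minimal support containing it, and put $\hat z_j=h'^{(j)}$, which is
nonzero by minimality. If $|K|=2$, Eq.~(\ref{comm}) follows from (c). If
$|K|\geq3$, then $T_j$ is Hermitian and not a scalar, so by (b) it is a
nonzero quadrature $\hat y_j$ plus a constant. Equation (\ref{comm}) follows
again.

The second step determines the form of $U_j$. Apply local phase rotations to
both states so that $\hat y_j$ and $\hat z_j$ become multiples of $\hat x_j$.
Call the rotated states $\Psi$ and $\tilde\Psi$. Then
$(\bigotimes_jW_j)\Psi\propto\tilde\Psi$ with regular unitaries $W_j$. By
Eq.~(\ref{comm}), both $W_j^\dagger\hat xW_j$ and $W_j\hat xW_j^\dagger$
commute with $\hat x$. They are therefore multiplications by smooth real
functions, $\varphi_j$ and $\chi_j$ respectively. If $f(\varphi_j(s))=0$,
write $f=[\hat x-\varphi_j(s)]f_1$. Then
$W_j^\dagger f=[\varphi_j(\hat x)-\varphi_j(s)]W_j^\dagger f_1$ vanishes at
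$s$. It follows that
\begin{equation}
(W_j^\dagger f)(s)=m_j(s)f(\varphi_j(s)) \label{form}
\end{equation}
for all $f\in\mathcal S$, with a smooth function $m_j$. The operator $W_j$ has
the same form with $\chi_j$ in place of $\varphi_j$. Composing the two
formulas in both orders shows that $m_j$ has no zeros and that $\varphi_j$ and
$\chi_j$ are mutually inverse. In particular $\varphi_j'$ has no zeros, and
$m_j=|m_j|e^{-i\theta_j}$ with $\theta_j$ smooth and real.

The third step replaces $W_j$ by a Gaussian gate. The rotated states have the
form
\begin{equation}
\Psi\propto e^{iq}\mu_E,\qquad
\tilde\Psi\propto e^{i\tilde q}\mu_{\tilde E}, \label{meas}
\end{equation}
where $\mu_E$ is Lebesgue measure on a subspace $E\subset\mathbb R^n$ and
$q,\tilde q$ are real quadratic forms on $\mathbb R^n$. To see this, write the
rotated nullifiers as $\xi\cdot\hat p-\zeta\cdot\hat x$, and let $E$ be the
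space of the vectors $\xi$ that occur. By commutativity and a dimension count,
the nullifiers with $\xi=0$ are all the $\zeta\cdot\hat x$ with
$\zeta\perp E$. They force $\Psi$ to be a delta function transverse to $E$.
The others fix its logarithmic derivative along $E$ to be $i$ times a real
linear map, which is symmetric by commutativity. This gives Eq.~(\ref{meas}).

Put $\Phi(x)=(\varphi_1(x_1),\ldots,\varphi_n(x_n))$. By Eq.~(\ref{form}),
$\tilde\Psi$ is proportional to the image under $\Phi$ of the measure
$e^{iq}\prod_j\overline{m_j(x_j)}\,\mu_E$. Comparing supports gives
$\Phi(E)=\tilde E$. Comparing phases gives
\begin{equation}
\tilde q(\Phi(x))=q(x)+\sum_j\theta_j(x_j)+\text{const},\quad x\in E.
\label{phase}
\end{equation}
This holds at first modulo $2\pi$, and then exactly because both sides are
continuous and $E$ is connected. Let $D$ be the invertible diagonal matrix
with entries $\varphi_j'(0)$. Differentiating $\Phi$ along $E$ and $\Phi^{-1}$
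along $\tilde E$ gives $DE=\tilde E$. The second-order terms of
Eq.~(\ref{phase}) at $x=0$ give
\begin{eqnarray}
\tilde q(Dx)&=&q(x)+\frac12\sum_j\eta_jx_j^2,\quad x\in E,\nonumber\\
\eta_j&=&\theta_j''(0)-\varphi_j''(0)\,(\partial_j\tilde q)(\Phi(0)).
\end{eqnarray}
Hence the LG operation
\begin{equation}
\prod_jS_j\big(1/\varphi_j'(0)\big)P_j(\eta_j)
\end{equation}
maps $\Psi$ to a multiple of $\tilde\Psi$, and (i) implies (ii). This last
step has no counterpart for qubits. There the analogue of Eq.~(\ref{phase}) is
an identity on a binary vector space \cite{gv}, and no Taylor expansion is
available to extract a quadratic part of the local phases.

Clearly (iii) implies (i). The passage from (ii) to the graph rules is known
\cite{bb,ad}, and the test below is the real version of the linear method of
Ref.~\cite{bb}. Short proofs are included for completeness. Write an LG
operation as $(x,p)\rightarrow(ax+bp,cx+dp)$ with diagonal matrices
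$a,b,c,d$. It maps $\psi_A$ to a multiple of $\psi_B$ exactly when
\begin{equation}
c+dA=B(a+bA), \label{lin}
\end{equation}
where $\Delta_j\equiv a_jd_j-b_jc_j=1$ for all $j$. Let $J=\{j:b_j\neq0\}$.
If $J$ is empty, then $B=dAd$, which is a product of scalings. Otherwise
replace $A$ by $\tau_j(\delta)A$ and compose the operation with the inverse
gate. The only changes in $a$ and $b$ are $b_j\rightarrow b_j+\delta a_j$ and
$a_k\rightarrow a_k+\delta A_{jk}^2b_k$. If $a_j\neq0$ for some $j\in J$, one
such step removes $j$ from $J$. Suppose instead that $a$ vanishes on $J$. The
matrix $a+bA$ relates the $x$ coordinates of the two planes, so it is
invertible, and hence so is $A[J,J]$. Thus $J$ contains an edge $jk$, and
$\tau_j(1)$ makes $a_k\neq0$ without changing $J$. At most $2n$ steps empty
$J$, which proves (iii).

For the test, compare the connected components and treat each separately.
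Equation (\ref{lin}) is a system of $n^2$ linear equations in $4n$ unknowns,
solved by elimination in $O(n^4)$ operations. Any solution maps the points
$(e_j,Ae_j)$ and $(e_k,Ae_k)$, where $e_j$ are the unit vectors, into the
plane $p=Bx$. The symplectic form vanishes on this plane, so
$(\Delta_j-\Delta_k)A_{jk}=0$. On a connected graph all $\Delta_j$ are
therefore equal, and a solution can be normalized exactly when $\Delta_1>0$.
It remains to check whether a quadratic form in at most four variables takes a
positive value. This completes the proof of Theorem 1.

Physical graph states are finitely squeezed and may be mixed. They need a
separate argument, in which no regularity is assumed.

\emph{Theorem 2. Let $\rho$ and $\sigma$ be $n$-mode Gaussian density
operators. If $\sigma=U\rho U^\dagger$ for a product $U=\bigotimes_jU_j$ of
arbitrary one-mode unitaries, then the same holds for a product of one-mode
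Gaussian unitaries.}

By LG operations, give both states zero mean and make each one-mode marginal a
thermal state $(1-t_j)\sum_mt_j^m|m\rangle\langle m|$. Corresponding marginals
have equal spectra, so $t_j$ is the same for $\rho$ and $\sigma$. If $t_j=0$,
mode $j$ factors off in the vacuum in both states, and $U_j$ may be replaced
by the identity. If $t_j>0$, the spectrum is nondegenerate, so $U_j$ is
diagonal in the Fock basis. After local phase rotations of $\sigma$ and a
choice of overall phases,
\begin{equation}
U_j|0\rangle=|0\rangle,\qquad U_j|1\rangle=|1\rangle. \label{fock}
\end{equation}

It will be shown that now $\rho=\sigma$. Let $|\alpha\rangle$ be the coherent
state with $\alpha_j=(x_j+ip_j)/\sqrt2$, and let
$z=(x_1,p_1,\ldots,x_n,p_n)$. Let $\Gamma_\rho>0$ be the covariance matrix of
$\rho$ plus $I/2$. The Husimi function of $\rho$ is a centered Gaussian with
covariance $\Gamma_\rho$, so
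\begin{eqnarray}
e^{|\alpha|^2}\langle\alpha|\rho|\alpha\rangle
&=&\sum_{m,m'}\langle m|\rho|m'\rangle
\frac{\bar\alpha^m\alpha^{m'}}{\sqrt{m!\,m'!}}\nonumber\\
&=&\langle0|\rho|0\rangle\,e^{z^T(I-\Gamma_\rho^{-1})z/2},
\end{eqnarray}
where $m,m'$ are multi-indices. The constant term, and the quadratic terms
that involve two different modes, contain only the occupation numbers 0 and 1.
By Eq.~(\ref{fock}) they are the same for $\rho$ and $\sigma$. Thus
$\Gamma_\rho^{-1}$ and $\Gamma_\sigma^{-1}$ have equal off-diagonal
$2\times2$ blocks. The matrices $\Gamma_\rho$ and $\Gamma_\sigma$ have equal
diagonal blocks, because the marginals agree. As in the uniqueness theorem for
covariance selection \cite{dempster}, these two facts give
\begin{eqnarray}
0&=&\mathrm{tr}\big[(\Gamma_\rho^{-1}-\Gamma_\sigma^{-1})
(\Gamma_\sigma-\Gamma_\rho)\big]\nonumber\\
&=&\sum_k(\nu_k+\nu_k^{-1}-2),
\end{eqnarray}
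where $\nu_k>0$ are the eigenvalues of
$\Gamma_\rho^{-1/2}\Gamma_\sigma\Gamma_\rho^{-1/2}$. Each term is nonnegative,
so all $\nu_k=1$. Hence $\Gamma_\rho=\Gamma_\sigma$, which proves Theorem 2.

The standard form of Ref.~\cite{gk} is consequently a complete LU invariant of
Gaussian states, and every LG obstruction is an LU obstruction. One example is
the determinant of the covariance block of two modes, used in Ref.~\cite{cg}
to study the rigidity of CV graph states. Apply the gates
$e^{iA_{jk}\hat x_j\hat x_k}$ to momentum-squeezed vacua with
$\langle\hat x_j^2\rangle=s_j$. The determinant for modes $j\neq k$ is then
$-A_{jk}^2s_js_k$. So no local unitary relates two such states with different
edge sets.

Return now to ideal states and to the unweighted rule of Ref.~\cite{z1}. The
local complement $\lambda_j(G)$ of an unweighted graph $G$ is obtained by
exchanging edges and non-edges among the neighbors of $j$. The orbit of $G$
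consists of all graphs reached by repeating this operation.

\emph{Theorem 3. (a) If an orbit contains a tree, all its graph states are LG
equivalent. (b) For every $n\geq5$ there is a connected $n$-vertex graph $G$
such that the states of $G$ and $\lambda_2(G)$ are not LU equivalent. (c)
There are LG equivalent unweighted six-mode graph states whose graphs lie in
different orbits, even after relabelling.}

Every connected graph with at most four vertices has a tree in its orbit, so
(a) contains the four-mode rule and the threshold in (b) is exact.

For (a), call $K$ a \emph{split} of $A$ if $r_A(K)\leq1$. Local
complementation preserves connectedness and the rank of $A[K,\bar K]$ over the
binary field \cite{bouchet}. A matrix of zeros and ones has rank at most one,
over either field, exactly when its nonzero rows coincide. All graphs in an
orbit therefore have the same splits. It suffices to show that a connected
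weighted graph $B$ with the same splits as a tree $T$ is LG equivalent to $T$.
The proof is by induction on $n$, and $n\leq2$ needs only a scaling.

Let $v$ be the end of a longest path in $T$, and let $u$ be its neighbor. Then
$\{u,v\}$ is a split, and $v$ can be made a leaf attached to $u$ in $B$ by
three moves, which preserve splits. If $B_{uv}=0$, the two vertices have a
common neighbor $k$, and $\tau_k(1)$ creates the edge $uv$. If $v$ is then the
only neighbor of $u$, apply $\tau_v(1)$. Now $B_{vk}=\gamma B_{uk}$ for some
$\gamma$ and all $k\neq u,v$, and $\tau_u(-\gamma/B_{uv})$ removes the other
edges at $v$. For $n=3$, scalings finish the proof.

Let $n\geq4$. Placing $v$ on the same side as $u$ does not change the rank of
a cut, so the graphs $B-v$ and $T-v$ with $v$ deleted have the same splits. By
induction an LG operation $M$ maps the first to the second. It is enough that
$M$ send $\hat x_u$ to a multiple of itself. Indeed,
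$\psi_B=e^{iB_{uv}x_ux_v}\psi_{B-v}$ is then mapped to $\psi_T$ up to a
scaling at $v$. By the choice of $v$ there are two cases.

In the first case, $T$ has a second leaf $w$ attached to $u$. Then $\{v,w\}$
is a split, so $w$ is a leaf attached to $u$ in $B$ too. In both $B-v$ and
$T-v$, the nullifiers supported in $\{u,w\}$ are the multiples of $g_w$. Their
components on $u$ are multiples of $\hat x_u$, so $M$ has the required
property.

In the second case, $u$ has exactly one other neighbor $w$ in $T$, and $w$ is
not a leaf. Then $\{v,w\}$ is not a split, so $w$ is not a leaf attached to
$u$ in $B$. Let $h$ be the nullifier of $B-v$ that $M$ sends to
$\hat p_u-\hat x_w$. If $h^{(u)}$ were a multiple of $\hat x_u$, then $h$
would be a multiple of $g_w$, and $w$ would be such a leaf. Hence $M$ sends
$\hat x_u$ to $\kappa\hat x_u+\kappa'\hat p_u$ with $\kappa\neq0$. The gate
implementing $\tau_u(\delta)$ fixes the state of $T-v$, in which $u$ is a
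leaf, and it conjugates $\hat x_u$ to $\hat x_u+\delta\hat p_u$. Following $M$
by this gate with $\delta=-\kappa'/\kappa$ completes the induction.

For (b), let $G$ have the edges $12,23,34,45,15,25$. Then $\lambda_2(G)$ has
the edges $12,23,34,45,25,13,35$. In both graphs the sets $\{1,2,3\}$,
$\{1,2,4\}$ and $\{1,2,5\}$ have rank two, so each supports one nullifier up
to a factor. For $G$ these are
\begin{eqnarray}
g_1-g_2&=&(\hat p_1+\hat x_1)-(\hat p_2+\hat x_2)+\hat x_3,\nonumber\\
g_4-g_2&=&\hat x_1-\hat p_2+\hat p_4,\nonumber\\
g_1&=&\hat p_1-\hat x_2-\hat x_5,
\end{eqnarray}
and for $\lambda_2(G)$ they are, in the same order,
\begin{eqnarray}
g_1&=&\hat p_1-\hat x_2-\hat x_3,\nonumber\\
g_4-g_2&=&\hat x_1-\hat p_2+\hat p_4,\nonumber\\
g_1-g_2&=&(\hat p_1+\hat x_1)-(\hat p_2+\hat x_2)+\hat x_5.
\end{eqnarray}
An LG equivalence must therefore send $\hat x_1$ to $\mu\hat x_1$ and
$\hat p_1$ to $\nu(\hat p_1+\hat x_1)$, with $\mu\nu=1$. It must also send
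$\hat p_1+\hat x_1$ to a multiple of $\hat p_1$, so $\mu=-\nu$. This is
impossible for real $\mu$ and $\nu$. By Theorem 1, non-Gaussian gates cannot
implement this local complementation either. Attaching $n-5$ leaves to vertex
3 changes neither these nullifiers nor the three ranks, which proves (b).

For (c), start from the octahedron, whose only non-edges are $12$, $34$ and
$56$. Apply $\tau_1(-1/2)$, $\tau_5(2)$ and $\tau_3(-1/2)$ in this order. By
Eq.~(\ref{rule}) the result has weight $2$ on $13,14,23,24$, weight $1/2$ on
$15,25,35,45$, weight $-1/2$ on $56$, and no other edges. Scale vertices 1 to
4 by $1/\sqrt2$, vertex 5 by $2\sqrt2$ and vertex 6 by $-1/\sqrt2$. This gives
an unweighted graph in which $\{1,3,5\}$ has binary rank three. Every
three-vertex set of the octahedron has binary rank two, so the orbits differ
under any relabelling.

In summary, non-Gaussian local unitaries do not enlarge the equivalence
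classes of CV graph states or of Gaussian states, for any number of modes. For
ideal graph states, weighted local complementation and scaling are a complete
set of rules for LU equivalence, and the equivalence can be tested
efficiently. The unweighted rule holds on every orbit that contains a tree,
but in general it is neither sufficient nor necessary. Two questions are not
settled here: whether an orbit of connected graphs without a tree can lie in a
single LU class, and whether Theorems 1 and 2 persist when each party holds
several modes.

\end{document}
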